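\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\Prb}{{\mathbb P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title[Universality for conjugate gradients]{Universality for the conjugate gradient method on ill-conditioned random matrices}
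\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Conjugate gradient method, halting time, universality, sample covariance matrices, Stieltjes moment problem}
\subjclass[2020]{Primary 60B20, 65F10; Secondary 42C05, 44A60}

\begin{abstract}
Deift, Menon, Olver and Trogdon found experimentally that the halting time of the conjugate gradient method for $XX^{\top}y=b$ has universal fluctuations when $X$ is a random $N\times M$ matrix in the critical scaling $M=N+2\lfloor\sqrt N\rfloor$. We prove this in exact arithmetic, for arbitrary real subgaussian distributions of the entries of $X$ and $b$. The limit law is Gaussian, and we determine the mean and the variance asymptotically. The result holds in the whole range $N^{c}\le M-N\le N^{2/3-c}$, for fixed as well as for polynomially small tolerances.

It is a consequence of an invariance principle for the logarithm of the residual that reaches up to $N^{1-c}$ iterations. The proof replaces the spectral measure by an approximate solution of the same truncated moment problem that is absolutely continuous away from the upper spectral edge.
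\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{The conjugate gradient method and random data}

The conjugate gradient method of M.~R.~Hestenes and E.~Stiefel~\cite{hs52} solves a linear system
\begin{align}\label{eq:system}
 Wy=b
\end{align}
with a positive definite $N\times N$ matrix $W$. Starting from $y_0=0$, its $k$-th iterate $y_k$ is the vector in the span of $b,Wb,\dots,W^{k-1}b$ whose residual $r_k=b-Wy_k$ is orthogonal to this span. The \emph{halting time} for a tolerance $\eps$ is
\begin{align}\label{eq:T}
 T=\min\{k \,|\, \|r_k\|\le\eps\|b\|\}.
\end{align}

P.~Deift, G.~Menon, S.~Olver and T.~Trogdon~\cite{dmot} ran this algorithm with a random vector $b$ and $W=XX^\top$, where $X$ is an $N\times M$ matrix with independent entries and
\begin{align}\label{eq:critical}
 M=N+2\lfloor\sqrt N\rfloor.
\end{align}
In this \emph{critical scaling}, the condition number of $W$ is of order $N$. They observed that the histogram of the halting time, normalized to mean zero and variance one, does not depend on the distribution of the entries. They called this \emph{two-component universality} and found it for several other algorithms too. The first theorem of this kind concerns the Toda algorithm~\cite{dt18}, and a proof for the remaining algorithms of~\cite{dmot} is one of the open problems in Deift's list~\cite{de17}.

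For the conjugate gradient method, the following is known. The condition number of complex Gaussian matrices in the scaling~\eqref{eq:critical} was analyzed in~\cite{dmt}, and upper bounds on the moments of $T$ were derived in~\cite{mt}. If $N/M$ tends to a limit less than one, then $T$ stays bounded and is almost deterministic~\cite{dt21}. E.~Paquette and T.~Trogdon~\cite{pt} proved universal Gaussian fluctuations of $\|r_k\|$ for fixed $k$. For Gaussian $X$, they also expressed all residuals through independent $\chi$-variables, which relies on rotation invariance. X.~Ding and T.~Trogdon~\cite{dit} developed a perturbation theory for orthogonal polynomials that allows $k$ to grow like a small power of $N$, for well-conditioned matrices.

In the scaling~\eqref{eq:critical}, the number of iterations is at least of order $\sqrt N$. This is a different regime. Polynomials of degree $k\gg N^{1/3}$ resolve the individual eigenvalues at the upper edge of the spectrum (compare~\cite{bk01}), so the spectral measure can no longer be treated as a small perturbation of the Marchenko--Pastur law.

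Our problem has a point of contact with the work of X.-K.~Chang, J.~Eckhardt and A.~Kostenko~\cite{cek} on infinite-peakon solutions of the Camassa--Holm equation. They exploit the principle, due to T.~J.~Stieltjes and M.~G.~Krein, that the first point masses of a string are determined by the first moments of its spectral measure, however complicated the rest of the string may be. The numbers $\|b\|^2/\|r_k\|^2$ are precisely the distances between the point masses of a Krein--Stieltjes string. We are therefore free to compute them from any other measure with (almost) the same initial moments.

\subsection{Overview of the main results}

Section~\ref{secPre} introduces the ensembles and the connection with the moment problem. It also states the results that we quote from the literature.

Section~\ref{secMoment} is deterministic and contains the main new ingredient. Theorem~\ref{thm:det} shows that the logarithm of an orthonormal polynomial at the origin is, up to a small error, an explicit linear function of the moments. Close to the upper edge, the measure is only required to satisfy crude bounds. We first pass to a measure that is absolutely continuous outside a short interval at this edge. We then combine the polynomial and its function of the second kind into a function that is almost analytic across the rest of the spectrum, and hence almost constant.

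In Section~\ref{secRMT}, we verify the hypotheses of Theorem~\ref{thm:det} for sample covariance matrices. The required local law near the origin is proved in Appendix~\ref{app}.

Our main results are in Section~\ref{secCG}. Theorem~\ref{thm:res} states that the fluctuations of $\log\|r_k\|$ converge to a Brownian motion. Theorem~\ref{thm:halt} deduces that
\begin{align}
 \frac{T-\Ex T}{\sqrt{\Var T}}\ \longrightarrow\ \mathcal N(0,1)
\end{align}
in distribution whenever $N^c\le M-N\le N^{2/3-c}$. In the critical scaling~\eqref{eq:critical}, it gives
\begin{align}
 \Ex T&\sim\sqrt N\log\frac1\eps, & \Var T&\sim \sqrt N\log\frac1\eps.
\end{align}
Bernoulli, uniform and Gaussian entries are all covered. We stress that these are statements about exact arithmetic. Rounding errors, which are present in any experiment, are not considered here.

\subsection*{Notation}
All statements refer to sufficiently large $N$. We write $f\lesssim g$ if $|f|\le Cg$ with a constant $C$ independent of $N$. An event holds \emph{with overwhelming probability} if its complement has probability $\OO(N^{-D})$ for every $D$. We write $f\prec g$ or $f=\OO_\prec(g)$ if, for every $\kappa>0$, one has $|f|\le N^\kappa g$ with overwhelming probability, uniformly in all parameters. The Frobenius norm is denoted by $\|\cdot\|_{\mathrm F}$. For a polynomial $F$, we set
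\begin{align}
 \|F\|_1=\int_0^\pi|F(2\cos\theta)|\,d\theta.
\end{align}

\section{Preliminaries}\label{secPre}

We fix two real subgaussian distributions with mean zero and variance one. The entries of the $N\times M$ matrix $\sqrt M X$ follow the first, the entries of $b\in\R^N$ follow the second, and all of them are independent. We always suppose that $M>N$ and put
\begin{align}
 W&=XX^\top, & d&=\frac NM, & \alpha&=1-d, & q&=\sqrt d.
\end{align}
The algorithm will be followed for $n=n(N)$ steps, where for some fixed $c>0$
\begin{align}\label{eq:range}
 N^{1/3+c}&\le n\le N^{1-c}, & n\alpha&\le N^{o(1)}.
\end{align}
Our small parameters are
\begin{align}
 \delta&=\frac nN, & \Delta&=\delta^{3/5}.
\end{align}
Note that $N^{-2/3+c}\le\delta\le N^{-c}$ and $n\sqrt\delta\ge N^{c}$.

Let $\rho$ be the spectral measure of $W$ for the vector $b/\|b\|$, let $s_j$ be its moments and let $P_k$ be its orthonormal polynomials. Suppose that $W$ is invertible and that $\rho$ has more than $k$ atoms. The definition of the algorithm gives $r_k=P_k(W)b/P_k(0)$, so that
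\begin{align}\label{eq:res}
 \frac{\|b\|^2}{\|r_k\|^2}=P_k(0)^2=\frac{D_{1,k}^2}{D_{0,k}D_{0,k+1}},\qquad D_{l,k}=\det(s_{l+i+j})_{i,j=0}^{k-1}.
\end{align}
These are the lengths of the Krein--Stieltjes string with spectral measure $\rho$; see~\cite[Section~3 and Appendix~A]{cek}. They do not change when $W$ is multiplied by a positive constant.

We will use the variable $x$ defined by
\begin{align}
 \lambda=\lambda(x)=1+d-qx.
\end{align}
The origin $\lambda=0$ corresponds to $x_0=q+1/q>2$, and the \emph{upper} spectral edge corresponds to $x=-2$. The Marchenko--Pastur law becomes
\begin{align}
 \sigma(dx)=\frac{\sqrt{4-x^2}}{2\pi\lambda(x)}\,dx,\qquad x\in[-2,2].
\end{align}
This is a Bernstein--Szeg\H{o} weight~\cite[Section~2.6]{sze} with orthonormal polynomials
\begin{align}
 \pi_j&=U_j-qU_{j-1}, & U_j(2\cos\theta)&=\frac{\sin(j+1)\theta}{\sin\theta}.
\end{align}
The function $\alpha/\lambda(2\cos\theta)$ is the Poisson kernel of the unit disc at $q$. Since $U_j(2\cos\theta)$ is the sum of $\E^{\I l\theta}$ over $l=-j,-j+2,\dots,j$, we obtain
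\begin{align}\label{eq:poisson}
 \frac1\pi\int_0^\pi\frac{\alpha\,\pi_j(2\cos\theta)}{\lambda(2\cos\theta)}\,d\theta=\begin{cases}1,& j\text{ even},\\ q,& j\text{ odd}.\end{cases}
\end{align}

Now let $0\le s\le1$ and let $\nu$ be a positive measure with $\nu\ge\sigma/2$ on $J=[-2+s,2]$. Then $\nu$ dominates a fixed multiple of the Chebyshev weight of the second kind of $J$. Expanding in the corresponding Chebyshev polynomials, we get
\begin{align}\label{eq:growth}
 P(x)^2\lesssim n^3\,\E^{Cn\sqrt{\dist(x,J)}}\int P^2d\nu,\qquad x\in[-3,3],
\end{align}
for real polynomials $P$ of degree at most $n$. In the same way, monic polynomials of degree $k$ satisfy
\begin{align}\label{eq:monic}
 \int P^2d\nu\gtrsim(1-s/4)^{2k}.
\end{align}

Finally, we list the probabilistic results that will be used. Let $m_N(w)=N^{-1}\tr(W-w)^{-1}$ and $m(w)=\int(\lambda(x)-w)^{-1}\sigma(dx)$.

\begin{enumerate}[label=(\Roman*), leftmargin=*, widest=III]
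\item\label{LL} \emph{Local law away from the origin} \cite[Theorems~2.4 and~2.10]{bekyy}. Fix $\gamma>0$. If $1/4\le|w|\le10$ and $|\im w|\ge N^{-1+\gamma}$, then the entries of $(W-w)^{-1}$ are $\OO_\prec(1)$ and $m_N(w)-m(w)\prec(N|\im w|)^{-1}$. Moreover, $\|W\|-(1+q)^2\prec N^{-2/3}$, and for $N^{-2/3}\le s\le1$ the number of eigenvalues in $[(1+q)^2-s,\infty)$ is $\OO_\prec(Ns^{3/2})$.
\item\label{RV} \emph{Smallest singular value} \cite[Theorem~1.1]{rv09}. For every $t>0$, the probability that the smallest singular value of $X$ is at most $t(1-q)$ does not exceed $(Ct)^{M-N+1}+\E^{-M/C}$.
\item\label{HW} \emph{Hanson--Wright inequality} \cite{rv13}. If $v$ has independent, uniformly subgaussian entries with mean zero and variance one, and $O$ is a deterministic matrix, then $\Prb(|v^\top Ov-\tr O|>t\|O\|_{\mathrm F})\le C\E^{-t/C}$ for all $t>0$.
\item\label{dJ} \emph{Quadratic forms} \cite[Theorem~5.2]{dj}. If $O=O_N$ is deterministic, real and symmetric with zero diagonal and $\|O\|/\|O\|_{\mathrm F}\to0$, then $b^\top Ob/\|O\|_{\mathrm F}$ converges in distribution to $\mathcal N(0,2)$.
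\end{enumerate}

\section{Measures with regular moments}\label{secMoment}

In this section $A=N^\kappa$, where $\kappa>0$ is sufficiently small in terms of $c$. We write $\OO_*(f)$ for a quantity bounded by $A^Cf$ with an absolute constant $C$. In particular, $\log N$ and $n\alpha$ are $\OO_*(1)$.

For a probability measure $\mu$ on $I=[-2,2+n^{-2}]$, we set
\begin{align}
 c_j&=\int\pi_j\,d\mu, & h_l&=\sum_{j=1}^lc_j\pi_j, & \Lambda_k&=\sum_{j=1}^k(c_{2j}+qc_{2j-1}).
\end{align}
The signed measure $(1+h_l)\sigma$ has the same moments as $\mu$ up to order $l$. In the next definition, $C_0\ge3$ is an absolute integer constant that is chosen in the proof of Lemma~\ref{lem:smooth}.

\begin{definition}\label{def:reg}
The measure $\mu$ is called \emph{regular} if $\mu([-2,-2+\Delta])\le A\Delta^{3/2}$ and
\begin{align}\label{eq:reg}
 |h_{l'}(x)-h_l(x)|\le A\biggl(\sqrt{\frac{l'-l}{Ny}}+\frac\delta y\biggr),\qquad y=x+2+n^{-2},
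\end{align}
for all $x\in[-2,2]$ and $0\le l<l'\le C_0n$.
\end{definition}

\begin{theorem}\label{thm:det}
If $\mu$ is regular, then its support has more than $n$ points and its orthonormal polynomials $p_k$ satisfy
\begin{align}\label{eq:det}
 -\log p_k(x_0)^2=k\log d+\Lambda_k+\OO_*(\Delta+1/n),\qquad 1\le k\le n.
\end{align}
\end{theorem}

\begin{remark}
In our application, $\Lambda_n$ is of order $\sqrt\delta$, which is larger than the error term by a power of $N$. The right-hand side of~\eqref{eq:reg} is large for $y\ll\delta$, so there is no smallness assumption near $x=-2$.
\end{remark}

From now on, $\mu$ is regular and $k\in\{1,\dots,n\}$ is fixed. We abbreviate $h=h_{2k}$. Our first step is to change the measure.

\begin{lemma}\label{lem:smooth}
The support of $\mu$ has more than $n$ points. There are a positive measure $\nu$ on $[-2,2]$ and a real polynomial $g$ of degree at most $3n$ with the following properties:
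\begin{enumerate}[label=(\roman*), leftmargin=*, widest=iii]
\item\label{sm1} For all real polynomials $P$ of degree at most $k$,
\begin{align}
 \biggl|\int P^2d\nu-\int P^2d\mu\biggr|\le\E^{-n\sqrt\delta}\int P^2d\mu.
\end{align}
\item\label{sm2} On $[-2+\Delta,2]$ one has $\nu=(1+g)\sigma$, where
\begin{align}
 g(x)&=\OO_*\Bigl(\sqrt{\delta/(x+2)}\Bigr), & g(x)-h(x)&=\OO_*\bigl(\Delta/\sqrt{x+2}\bigr).
\end{align}
\item\label{sm3} One has $\nu([-2,-2+t])=\OO_*(t^{3/2})$ for all $t\ge\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A^3\delta\le s\le1$ and let $\ell$ be a positive integer. We claim that there is a polynomial $\chi$ of degree at most $\ell$, with $0\le\chi\le1$ on $[-2,3]$, which is within $C\ell\,\E^{-\ell\sqrt s/C}$ of zero on $[-2,-2+s/2]$ and of one on $[-2+s,3]$.

To see this, substitute $x+2=5\sin^2(\vartheta/2)$. The interval between $-2+s/2$ and $-2+s$ becomes $[\vartheta_0-\beta,\vartheta_0+\beta]$ with $\beta\gtrsim\sqrt s$. Put $L=\lceil2\pi/\beta\rceil$ and $j=\lfloor\ell/L\rfloor$. The trigonometric polynomial
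\[
 \biggl(\frac{\sin(L\vartheta/2)}{L\sin(\vartheta/2)}\biggr)^{2j}
\]
has degree at most $\ell$ and maximum one, so its integral is $\gtrsim1/\ell$. It is at most $4^{-j}$ for $\beta\le|\vartheta|\le\pi$. We normalize it and convolve it with the indicator function of $\{\vartheta_0\le|\vartheta|\le\pi\}$ to obtain $\chi$.

Let $\tilde\chi$ be equal to zero on $[-2,-2+s/2]$, to one on $[-2+s,3]$ and to $\chi$ in between. For $k'\le n$ with $l=2k'+\ell\le C_0n$, define
\[
 \nu=(1-\tilde\chi)\mu+\tilde\chi\,(1+h_l)\sigma.
\]
By~\eqref{eq:reg}, we have $|h_l|\le1/2$ on $[-2+s/2,2]$. Thus $\nu$ is a positive measure on $[-2,2]$ and $\nu\ge\sigma/2$ on $[-2+s,2]$. The signed measure $(1+h_l)\sigma-\mu$ has total variation at most three, and it annihilates $\chi P^2$ if $\deg P\le k'$. For such $P$, this gives
\begin{align}\label{eq:glue}
 \biggl|\int P^2d\nu-\int P^2d\mu\biggr|\lesssim\ell\,\E^{-\ell\sqrt s/C}\max_IP^2.
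\end{align}

We use this construction twice. First we take $s=A^3\delta$, $k'=n$ and $\ell=(C_0-2)n$. Since $n\sqrt s\ge N^c$, the bound~\eqref{eq:growth} gives $\max_IP^2\le\E^{Cn\sqrt s}\int P^2d\nu$. If $C_0$ is large enough, the left-hand side of~\eqref{eq:glue} is therefore at most $\frac12\int P^2d\nu$. We conclude that
\begin{align}\label{eq:sampling}
 \max_IP^2\le2\exp\bigl(CA^{3/2}n\sqrt\delta\bigr)\int P^2d\mu,\qquad\deg P\le n.
\end{align}
In particular, the support of $\mu$ has more than $n$ points.

Next we take $s=\Delta$, $k'=k$ and $\ell=\lceil A^2n\delta^{1/5}\rceil\le n$, and we set $g=h_{2k+\ell}$. Since $\ell\sqrt\Delta\ge A^2n\sqrt\delta$, property~\ref{sm1} follows from~\eqref{eq:glue} and~\eqref{eq:sampling}. Property~\ref{sm2} follows from~\eqref{eq:reg}, because $\sqrt{\ell/N}=\OO_*(\Delta)$ and $\delta/y\le\Delta/\sqrt y$ for $y\ge\Delta$. Finally, $\nu([-2,-2+t])\le\mu([-2,-2+\Delta])+2\sigma([-2,-2+t])$, which gives~\ref{sm3}.
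\end{proof}

Let $p$ be the orthonormal polynomial of degree $k$ for $\nu$, with positive leading coefficient. For $z\in\C\setminus[-2,2]$, we write $z=\zeta+1/\zeta$ with $|\zeta|<1$ and put
\begin{align}
 \omega(z)&=\sqrt{z^2-4}=\frac1\zeta-\zeta, & Q(z)&=\int\frac{p(x)\,\nu(dx)}{z-x}, & G(z)&=\int\frac{p(x)^2\,\nu(dx)}{z-x}.
\end{align}
Orthogonality implies that $Q(z)=\OO(z^{-k-1})$ at infinity and that
\begin{align}\label{eq:PQ}
 P(z)Q(z)=\int\frac{P(x)p(x)\,\nu(dx)}{z-x},\qquad\deg P\le k.
\end{align}
In particular, $G=pQ$. Boundary values from the upper half-plane will carry the subscript $+$, and we set $V=\lambda|Q_+|^2$.

\begin{lemma}\label{lem:refl}
One has $\omega(x_0)G(x_0)=1+\OO_*(\Delta)$ and
\begin{align}
 \log V(x)=h(x)+\OO_*(\Delta),\qquad x\in[0,2].
\end{align}
\end{lemma}

\begin{remark}
The proof is a quantitative relative of the fact that absolutely continuous spectrum makes the right limits of a Jacobi matrix reflectionless. This fact is due to C.~Remling~\cite{rem}, building on work of S.~V.~Breimesser and D.~B.~Pearson~\cite{bp}.
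\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:refl}]
We will show that the function
\begin{align}
 \Phi=\omega G+(1-h)\lambda Q^2
\end{align}
is almost constant. It is analytic off $[-2,2]$, and $\Phi(\infty)=1$ because $\deg h\le2k$.

\emph{Step 1: The jump of $\Phi$.} On $(-2+\Delta,2)$, we have $\omega_+=\I\sqrt{4-x^2}$ and $\im Q_+=-(1+g)p\sqrt{4-x^2}/(2\lambda)$. Therefore
\[
 \omega_+G_+=\omega_+pQ_+=\frac{\lambda(|Q_+|^2-Q_+^2)}{1+g}.
\]
By Lemma~\ref{lem:smooth}~\ref{sm2}, this gives
\begin{align}\label{eq:jump}
 \Phi_+&=\frac V{1+g}+e\lambda Q_+^2, & e&=g-h-\frac{g^2}{1+g}=\OO_*\biggl(\frac\Delta{\sqrt{x+2}}\biggr).
\end{align}
Thus $v=\im\Phi_+$ satisfies $|v|\le|e|V$ on this interval, and it vanishes on $[2,\infty)$.

By~\eqref{eq:growth} and Markov's inequality, the polynomials $p$, $g$, $h$ and their derivatives are bounded by $N^C$ on $[-2+\Delta,2]$. Moreover, $\lambda\ge(1-q)^2\gtrsim N^{-2}$ there. The Plemelj--Privalov theorem then shows that $Q_+$ and $v$ are locally H\"older continuous of exponent $1/2$ on $(-2+\Delta,\infty)$, with H\"older norm at most $N^C$ on $[-1,3]$. We define
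\begin{align}
 \Psi(z)&=\frac1\pi\int_{-2+2\Delta}^2\frac{v(x)\,dx}{x-z}, & \Theta&=\Phi-\Psi.
\end{align}
The boundary values of $\Theta$ on $(-2+2\Delta,\infty)$ are continuous and real. By reflection, $\Theta$ is analytic off $[-2,-2+2\Delta]$, and $\Theta(\infty)=1$.

\emph{Step 2: Bounds for $\Psi$.} Let $\varphi$ be the continuous function that vanishes on $(-\infty,-1]$, equals one on $[0,\infty)$ and is linear in between. We introduce the finite quantities
\begin{align*}
 K_1&=\sup_{t\ge\Delta}\frac1{\sqrt t}\int_{[-2,-2+t]}p^2d\nu, & K_2&=\max_{[-1,2]}\varphi V, & K&=1+K_1+K_2.
\end{align*}
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:smooth}~\ref{sm3}, the measure $|p|\nu$ has mass $\OO_*(\sqrt K\,t)$ on $[-2,-2+t]$ for $t\ge\Delta$. Summation over dyadic intervals yields
\begin{align}\label{eq:dyadic}
 \int\frac{|p|\,d\nu}{x+2+\Delta}&=\OO_*(\sqrt K), & \int\frac{p^2\,d\nu}{x+2+\Delta}&\lesssim\frac K{\sqrt\Delta}.
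\end{align}

Let $2\Delta\le t\le1$. The part of $p\nu$ with $t/2\le x+2\le3t$ has a density whose squared $L^2$ norm is $\lesssim Kt$, since the density of $\nu$ is $\lesssim\sqrt t$ there. By~\eqref{eq:dyadic}, the remaining part contributes $\OO_*(\sqrt K)$ to $Q_+(x)$ when $t\le x+2\le2t$. As the Hilbert transform is bounded on $L^2$, the integral of $V$ over $[-2+t,-2+2t]$ is $\OO_*(Kt)$. Together with $V\le K$ on $[0,2]$ and~\eqref{eq:jump}, this shows that
\begin{align}\label{eq:v}
 \int_{-2+2\Delta}^2|v|\,dx&=\OO_*(K\Delta), & \int_{-2+2\Delta}^2\frac{|v|\,dx}{x+2}&=\OO_*(K\sqrt\Delta).
\end{align}

The function $\varphi v$ is $\OO_*(K\Delta)$ and has H\"older norm at most $N^C$. Splitting the singular integral at a distance from the singularity equal to a large negative power of $N$, we see that its Hilbert transform is $\OO_*(K\Delta)$ as well. Since $\varphi$ is Lipschitz, moving it out of the integral produces an error bounded by the first integral in~\eqref{eq:v}. Hence
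\begin{align}\label{eq:Psi}
 \varphi(x)\Psi_+(x)=\OO_*(K\Delta),\qquad x\in[-1,3].
\end{align}

\emph{Step 3: Bounds for $\Theta$.} The function $\zeta^{2k}h(z)(1+\zeta)^2/(1+\sqrt\delta+\zeta)$ is analytic in the closed unit disc. On the unit circle we have $|1+\zeta|^2=z+2$, so~\eqref{eq:reg} bounds this function by $CA\sqrt\delta$. The maximum principle gives
\begin{align}\label{eq:hout}
 \zeta^{2k}h(z)=\OO_*(\delta^{1/5}),\qquad\Delta\le|z+2|\le4.
\end{align}
Applying~\eqref{eq:PQ} with $P=1$ and with $P(z)=\zeta^k+\zeta^{-k}$, we also get
\begin{align}\label{eq:Qout}
 |Q(z)|\le|\zeta^{-k}Q(z)|\le3\int\frac{|p|\,d\nu}{|z-x|}.
\end{align}

The area average of $|z-x|^{-1}$ over the annulus $3\Delta\le|z+2|\le5\Delta$ is $\lesssim(x+2+\Delta)^{-1}$, and $|\omega|\lesssim\sqrt\Delta$ there. By~\eqref{eq:dyadic}, \eqref{eq:v}, \eqref{eq:hout} and~\eqref{eq:Qout}, the average of $|\Theta|^{1/2}$ over this annulus is $\OO_*(\sqrt K)$. Since $|\Theta|^{1/2}$ is subharmonic, we obtain $\Theta=\OO_*(K)$ on the circle $|z+2|=4\Delta$. The maximum principle for $(z+2)(\Theta(z)-1)$ outside this circle then yields
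\begin{align}\label{eq:Theta}
 \Theta(z)=1+\OO_*\biggl(\frac{K\Delta}{|z+2|}\biggr),\qquad|z+2|\ge4\Delta.
\end{align}

\emph{Step 4: The bound $K=\OO_*(1)$.} At $z=-2-t$ with $4\Delta\le t\le4$, we have $\lambda Q^2\ge0$. Consequently,
\[
 \frac1{\sqrt t}\int_{[-2,-2+t]}p^2d\nu\le\omega G\le\Theta+\Psi+|h\lambda Q^2|\le1+A^{C_1}K\Bigl(\frac\Delta t+\delta^{1/5}\Bigr)
\]
with an absolute constant $C_1\ge1$. Here we used~\eqref{eq:Theta} for $\Theta$, \eqref{eq:v} for $\Psi$, and~\eqref{eq:dyadic}, \eqref{eq:hout}, \eqref{eq:Qout} for the last term. We apply this estimate for $t\ge A^{4C_1}\Delta$. For smaller $t$, we bound the integral by its value at $A^{4C_1}\Delta$. The result is
\[
 K_1\le A^{2C_1}+K\bigl(A^{-C_1}+A^{3C_1}\delta^{1/5}\bigr)\le A^{2C_1}+K/4.
\]
On the other hand, \eqref{eq:jump} gives $V\le2|\Phi_+|$ on $[-1,2]$. Hence $K_2\le2+K/4$ by~\eqref{eq:Psi} and~\eqref{eq:Theta}, and it follows that $K=\OO_*(1)$.

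Now~\eqref{eq:Psi} and~\eqref{eq:Theta} show that $\Phi_+=1+\OO_*(\Delta)$ on $[0,3]$. Since $\lambda(x_0)=0$, this is the first claim. By~\eqref{eq:jump}, it also gives $V=1+g+\OO_*(\Delta)$ on $[0,2]$, and the second claim follows from Lemma~\ref{lem:smooth}~\ref{sm2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Consider the analytic function
\[
 f(\zeta)=\frac{(1-q\zeta)Q(z)}{\zeta^{k+1}}=\frac{(1-q\zeta)\,\omega(z)G(z)}{(1-\zeta^2)\,\zeta^kp(z)}
\]
in the unit disc. Its boundary values satisfy $|f(\E^{\I\theta})|^2=V(2\cos\theta)$.

For $x\in[-2,2]$, the kernel $\omega(z)/(z-x)=(1-\zeta^2)/(1-x\zeta+\zeta^2)$ has positive real part and equals one at $\zeta=0$. Hence $\omega G$ has positive real part and is an outer function; see~\cite[Chapter~II]{gar}. The polynomial $\zeta^kp(z)$ has all its zeros on the unit circle. Therefore $f$ is outer, that is, $\log|f|$ is the Poisson integral of its boundary values.

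Likewise, $\omega Q$ is a difference of two functions with non-negative real part whose values at zero lie in $[0,2]$. By Smirnov's theorem, it is bounded in $H^{1/2}$ by an absolute constant, so that $\int\log^+|f|\,d\theta\lesssim1$. The value $f(0)=\int x^kp\,d\nu$ is the norm of the monic orthogonal polynomial, and~\eqref{eq:monic} gives $-\log f(0)\le C(1+n\Delta)$. Since the mean of $\log|f|$ over the circle equals $\log f(0)$, we arrive at
\[
 \int_0^\pi|\log V(2\cos\theta)|\,d\theta\lesssim1+n\Delta.
\]

We also have $\|h\|_1=\OO_*(1+n\delta)$ by~\eqref{eq:reg}. On $[-2,0]$, the Poisson kernel $\alpha/\lambda$ is at most $\alpha=\OO_*(1/n)$. Using Lemma~\ref{lem:refl} on $[0,2]$ and then~\eqref{eq:poisson}, we find
\[
 \log f(q)^2=\frac1\pi\int_0^\pi\frac{\alpha\,h(2\cos\theta)}{\lambda(2\cos\theta)}\,d\theta+\OO_*(\Delta+1/n)=\Lambda_k+\OO_*(\Delta+1/n).
\]
The same splitting shows that $\Lambda_k=o(1)$. Since $p(x_0)=q^{-k}\omega(x_0)G(x_0)/f(q)$, Lemma~\ref{lem:refl} now gives~\eqref{eq:det} with $p$ in place of $p_k$. In particular, $p(x_0)^2\ge1/2$.

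It remains to return to $\mu$. For $j\le k$, one has
\[
 \sum_{i=0}^jp_i(x_0)^2=\max_{\deg P\le j}\frac{P(x_0)^2}{\int P^2d\mu},
\]
and the same formula holds for $\nu$. By Lemma~\ref{lem:smooth}~\ref{sm1}, the two maxima agree up to a relative error $\OO(\E^{-N^c})$. By~\eqref{eq:growth} and $\sqrt{x_0-2}\lesssim\alpha$, the one for $\nu$ is at most $\E^{CA}$. Taking the difference between $j=k$ and $j=k-1$ yields $|p_k(x_0)^2-p(x_0)^2|\le1/N$, which finishes the proof.
\end{proof}

\section{Spectral measures of sample covariance matrices}\label{secRMT}

In order to keep the largest eigenvalues within the support of $\sigma$, we shrink $W$ slightly and set
\begin{align}
 Y=\frac1q\biggl(1+d-\frac W{1+\delta}\biggr).
\end{align}
From now on, $\mu$ is the spectral measure of $Y$ for the vector $b/\|b\|$.

\begin{lemma}\label{lem:trace}
With overwhelming probability, the spectrum of $Y$ lies in $I$. For every fixed $C$, the bounds
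\begin{align}\label{eq:trace}
 \frac{\tr F(Y)}N-\int F\,d\sigma&\prec\delta\|F\|_1, & F(Y)_{ii}&\prec\|F\|_1, & \|F(Y)\|&\prec n\|F\|_1
\end{align}
hold simultaneously for all $i$ and all polynomials $F$ of degree at most $Cn$.
\end{lemma}

\begin{proof}
The first claim follows from~\ref{LL} and Corollary~\ref{cor:min}, since $\delta\ge N^{-2/3+c}$ and $\delta\alpha^2=o(n^{-2})$.

Choose $\tau\in\{2/n,6/n\}$ with $|\E^{-\tau}-q|\ge1/n$, and let $\zeta=\E^{-\tau+\I\theta}$. Then $z=\zeta+1/\zeta$ traces an ellipse around $I$ at distance $\gtrsim n^{-2}$ from it. Since $\zeta^{\deg F}F(z)$ is a polynomial in $\zeta$ of degree $\OO(n)$, we have
\begin{align}\label{eq:ellipse}
 \int_{-\pi}^\pi|F(z)|\,d\theta&\lesssim\|F\|_1, & \max_\theta|F(z)|&\lesssim n\|F\|_1.
\end{align}
The last bound in~\eqref{eq:trace} follows from the maximum principle.

On this ellipse, put $\lambda=\lambda(z)=(1-q\zeta)(1-q/\zeta)$ and $w=(1+\delta)\lambda$. We claim that
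\begin{align}\label{eq:oncontour}
 m_N(w)-m(w)&\prec\frac1{N|\im w|}, & \bigl((W-w)^{-1}\bigr)_{ii}&\prec\frac1{\sqrt{|w|}}+\frac1{N|\im w|}.
\end{align}
For $|w|\ge1/4$, we use~\ref{LL}. For $|w|\le1/4$, we use Proposition~\ref{prop:ll} at the square root of $w$ in the upper half-plane. Its distance condition holds because $|w|$ and $|w-(1-q)^2|$ are $\gtrsim n^{-2}\ge\alpha^2N^{-o(1)}$. Both results require an imaginary part of at least $N^{-1+\gamma}$, but this restriction can be removed. Indeed, let $\Gamma(\eta)$ be the largest modulus of an entry of the resolvent of a symmetric matrix at $E+\I\eta$. The Ward identity gives $|\Gamma'|\le\Gamma/\eta$, so $\eta\Gamma(\eta)$ is non-decreasing. This extends~\eqref{eq:oncontour} to smaller imaginary parts at the cost of a factor $N^\gamma$, and $\gamma>0$ is arbitrary.

Next we account for the shrinking. A direct computation gives $\lambda m(\lambda)=\zeta/q-1$. Similarly, $wm(w)=\zeta'/q-1$, where $\zeta'$ lies in the same half of the unit disc as $\zeta$ and $w=\lambda(\zeta'+1/\zeta')$. Then $|1-\zeta\zeta'|\gtrsim|1-\zeta^2|$ and $|\zeta-\zeta'||1-\zeta\zeta'|\le\delta|\lambda|/q$. Therefore
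\begin{align}\label{eq:shrink}
 (1+\delta)m(w)-m(\lambda)=\frac{\zeta'-\zeta}{q\lambda}\lesssim\frac\delta{|1-\zeta^2|}.
\end{align}

Finally, we note that
\begin{align*}
 \biggl|\frac{d\lambda}{d\theta}\biggr|&\lesssim|1-\zeta^2|\prec\sqrt{|\lambda|}, & \frac1{|\im\lambda|}\biggl|\frac{d\lambda}{d\theta}\biggr|&\lesssim n+\frac1{|\sin\theta|}.
\end{align*}
We now represent $F(Y)$ and $\int F\,d\sigma$ by Cauchy's formula on the ellipse. The arcs with $|\sin\theta|\le N^{-10}$ are negligible, since the resolvent has norm $\OO(n^2)$. On the rest of the ellipse, \eqref{eq:oncontour} holds simultaneously at all points, by a union bound over a fine grid. Inserting~\eqref{eq:ellipse}, \eqref{eq:oncontour} and~\eqref{eq:shrink} gives the first two bounds in~\eqref{eq:trace}.
\end{proof}

\begin{proposition}\label{prop:reg}
For every $\kappa>0$, the measure $\mu$ is regular with overwhelming probability.
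\end{proposition}

\begin{proof}
By~\ref{HW}, we have $\|b\|^2=N+\OO_\prec(\sqrt N)$. Conditioning on $X$, we obtain for every deterministic function $F$ that
\begin{align}\label{eq:quad}
 \int F\,d\mu\prec\frac{|\tr F(Y)|+\|F(Y)\|_{\mathrm F}}N.
\end{align}
For the indicator function of $[-2,-2+\Delta]$, this and~\ref{LL} give the first condition in Definition~\ref{def:reg}.

To verify~\eqref{eq:reg}, let $x=2\cos\theta$ and $x'=2\cos\theta'$ with $\theta,\theta'\in[0,\pi]$, and define $y$ and $y'$ as in~\eqref{eq:reg}. We have $h_{l'}(x)-h_l(x)=\int F\,d\mu$ with
\[
 F(x')=\sum_{j=l+1}^{l'}\pi_j(x)\pi_j(x').
\]
For $j\le C_0n$, the condition $n\alpha\prec1$ implies
\[
 \pi_j(x)=\frac{\cos(j+1/2)\theta}{\cos(\theta/2)}+(1-q)U_{j-1}(x)\prec\frac1{\sqrt y}.
\]
Hence $\int F^2d\sigma\prec(l'-l)/y$, while $\int F\,d\sigma=0$. Furthermore,
\[
 t_j(x)=\pi_{j+1}(x)-\frac x2\pi_j(x)=\cos(j+1)\theta-q\cos j\theta\prec\frac{\sin\theta+1/n}{\sqrt y},
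\]
because $|t_j(x)|\le\alpha+\theta$. The Christoffel--Darboux formula takes the form
\[
 \sum_{i=0}^j\pi_i(x)\pi_i(x')=\frac{\pi_j(x)\pi_j(x')}2+\frac{t_j(x)\pi_j(x')-\pi_j(x)t_j(x')}{x-x'}.
\]
We use it when $|\theta-\theta'|\ge1/n$, in which case $|x-x'|\gtrsim|\theta-\theta'|(\sin\theta+\sin\theta'+1/n)$. Otherwise we estimate the sum term by term. In both cases,
\[
 F(x')\prec\frac1{\sqrt{yy'}\,(|\theta-\theta'|+1/n)}.
\]
As $\sqrt{y'}$ is comparable to $\pi-\theta'+1/n$, integration gives $\|F\|_1\prec1/y$. By~\eqref{eq:ellipse}, we then have $\|F^2\|_1\prec n/y^2$. Lemma~\ref{lem:trace} now shows that
\begin{align*}
 \frac{\tr F(Y)}N&\prec\frac\delta y, & \frac{\|F(Y)\|_{\mathrm F}^2}{N^2}&\prec\frac{l'-l}{Ny}+\frac{\delta^2}{y^2}.
\end{align*}
In view of~\eqref{eq:quad}, this is~\eqref{eq:reg} for fixed $x$, $l$ and $l'$. Since the derivatives of the $h_l$ are bounded by $N^C$ on $[-2,2]$, a union bound over $l$, $l'$ and a fine grid of points $x$ completes the proof.
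\end{proof}

\section{Residuals and the halting time}\label{secCG}

\subsection{The invariance principle}

For $t\in[0,1]$ and $k=\lfloor nt\rfloor$, we set
\begin{align}
 Z_N(t)=\sqrt{\frac Nn}\biggl(\log\frac{\|r_k\|^2}{\|b\|^2}-k\log\frac NM\biggr).
\end{align}

\begin{theorem}\label{thm:res}
Suppose that~\eqref{eq:range} holds. With overwhelming probability, the residuals $r_0,\dots,r_n$ are well defined and non-zero. They satisfy
\begin{align}\label{eq:linear}
 \max_{k\le n}\biggl|\log\frac{\|r_k\|^2}{\|b\|^2}-k\log\frac NM-\Lambda_k\biggr|\prec\Bigl(\frac nN\Bigr)^{3/5}+\frac1n.
\end{align}
Moreover, $Z_N$ converges in distribution, with respect to the uniform norm, to $2B$, where $B$ is a standard Brownian motion on $[0,1]$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:min}, the matrix $W$ is invertible with overwhelming probability. Formula~\eqref{eq:res} and its invariance under scaling give $\|b\|^2/\|r_k\|^2=p_k(x_0)^2$. Thus the first two claims follow from Theorem~\ref{thm:det} and Proposition~\ref{prop:reg}.

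We have $\Lambda_k=b^\top F_k(Y)b/\|b\|^2$, where
\[
 F_k=\sum_{j=1}^k(\pi_{2j}+q\pi_{2j-1})=U_{2k}-1+\alpha\sum_{j=0}^{k-1}U_{2j}.
\]
The first expression shows that $\int F_k\,d\sigma=0$ and $\int F_kF_l\,d\sigma=(1+d)\min(k,l)$. The second shows that $\|F_k\|_1\prec1$, since $U_{2j}(2\cos\theta)$ is a Dirichlet kernel. By~\eqref{eq:ellipse}, we also have $\|F_kF_l\|_1\prec n$.

Let $O_k$ be the matrix $F_k(Y)$ with its diagonal set to zero. Lemma~\ref{lem:trace} yields $\tr F_k(Y)\prec n$ and $F_k(Y)_{ii}\prec1$, as well as
\begin{align}\label{eq:cov}
 \frac{\|O_k\|}{\sqrt{Nn}}&\prec\sqrt\delta, & \frac{\tr O_kO_l}{Nn}&=(1+d)\frac{\min(k,l)}n+\OO_\prec\Bigl(\delta+\frac1n\Bigr).
\end{align}
Put $S_k=b^\top O_kb/\sqrt{Nn}$. By~\ref{HW}, we have $S_k\prec1$, and the diagonal of $F_k(Y)$ contributes $\OO_\prec(n+\sqrt N)$ to $b^\top F_k(Y)b$. Together with~\eqref{eq:linear}, this gives
\begin{align}\label{eq:ZS}
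 \max_{k\le n}|Z_N(k/n)-S_k|\prec N^{-c/10}.
\end{align}

We now condition on a matrix $X$ for which~\eqref{eq:cov} holds with a loss of at most $N^{c/10}$. Such matrices have overwhelming probability. By~\ref{dJ} and the Cram\'er--Wold device, the finite-dimensional distributions of $S_{\lfloor nt\rfloor}$ converge to those of a centered Gaussian process with covariance $4\min(s,t)$.

Divide $\{0,\dots,n\}$ into blocks of length comparable to $n\sqrt\delta$, and let $\tilde S$ be the linear interpolation of $S$ between their endpoints. For endpoints $k$ and $l$, it follows from~\ref{HW} and~\eqref{eq:cov} that $\Ex(S_k-S_l)^4\lesssim|k-l|^2/n^2$. By Kolmogorov's criterion, the processes $\tilde S_{nt}$ are tight and
\begin{align}\label{eq:L4}
 \Ex\max_{k\le n}\tilde S_k^4\lesssim1.
\end{align}
Within the blocks, \ref{HW} and~\eqref{eq:cov} give
\begin{align}\label{eq:blocks}
 \max_{k\le n}|S_k-\tilde S_k|\prec\delta^{1/4}.
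\end{align}
The convergence of $Z_N$ now follows from~\eqref{eq:ZS}.
\end{proof}

\subsection{Two-component universality}

If $W$ is invertible, the algorithm reaches the solution after at most $N$ steps. We put $T=N$ if $W$ is singular, so that $T\le N$ in all cases.

\begin{theorem}\label{thm:halt}
Suppose that $N^c\le M-N\le N^{2/3-c}$ for some $c>0$, and that the tolerance $\eps=\eps(N)\in(0,1/2]$ satisfies $\log(1/\eps)\le N^{o(1)}$. Set
\begin{align}
 k_*&=\frac{2\log(1/\eps)}{\log(M/N)}, & s_*&=\frac{2\sqrt{k_*/N}}{\log(M/N)}.
\end{align}
Then the following hold as $N\to\infty$:
\begin{enumerate}[label=(\roman*), leftmargin=*, widest=ii]
\item The variable $(T-k_*)/s_*$ converges in distribution to $\mathcal N(0,1)$.
\item One has $\Ex T=k_*+o(s_*)$ and $\Var T\sim s_*^2$.
\end{enumerate}
In particular, $(T-\Ex T)/\sqrt{\Var T}$ converges in distribution to $\mathcal N(0,1)$, whatever the distributions of the entries of $X$ and $b$.
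\end{theorem}

\begin{proof}
The integer $n=\lceil2k_*\rceil$ satisfies~\eqref{eq:range} with $c/2$ in place of $c$. Put $u=\sqrt\delta/\log(M/N)$. Then $s_*\sim\sqrt2\,u$ and $u/n\le\sqrt\delta$, while $u\ge n\sqrt\delta\,N^{-o(1)}$ tends to infinity.

For $k\le n$, the inequality $\|r_k\|\le\eps\|b\|$ is equivalent to $k-k_*\ge uZ_N(k/n)$. It fails for $k=0$. Since $\sup|Z_N|\prec1$, it holds for $k=n$ with overwhelming probability. On this event,
\begin{align}\label{eq:cross}
 Z_N\Bigl(\frac Tn\Bigr)\le\frac{T-k_*}u\le\frac1u+Z_N\Bigl(\frac{T-1}n\Bigr).
\end{align}
It follows that $T/n\to1/2$ in probability. By Theorem~\ref{thm:res}, both bounds in~\eqref{eq:cross} then differ from $Z_N(1/2)$ by a term that tends to zero in probability. As $Z_N(1/2)$ converges in distribution to $\mathcal N(0,2)$, this proves~(i).

By~\eqref{eq:ZS}, \eqref{eq:blocks} and~\eqref{eq:cross}, we have $|T-k_*|/u\le1+\max_k|\tilde S_k|$ with overwhelming probability. On the complement, we use $T\le N$. In view of~\eqref{eq:L4}, the fourth moments of $(T-k_*)/s_*$ are bounded, and hence~(ii) follows from~(i).
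\end{proof}

\begin{remark}
We close with some comments on the scope of this result.
\begin{enumerate}[label=(\alph*), leftmargin=*, widest=c]
\item Since $\log(\|b\|^2/N)\prec N^{-1/2}$, the estimate~\eqref{eq:linear} remains true with $N$ in place of $\|b\|^2$. Therefore Theorem~\ref{thm:halt} also covers the absolute stopping rule $\|r_k\|\le\eps$, after replacing $\eps$ by $\eps/\sqrt N$ in $k_*$ and $s_*$.
\item The exponent $2/3$ cannot be increased. For fixed $\eps$ and $N^{2/3}\ll M-N\ll N$, one has $s_*\to0$, and~(i) cannot hold for an integer-valued variable.
\item We have not treated bounded $M-N$ with a number of iterations proportional to $N$, nor deterministic right-hand sides $b$.
\end{enumerate}
\end{remark}

\appendix

\section{The local Marchenko--Pastur law near the origin}\label{app}

Local laws near the origin are usually stated either for $M=N$ or for $N/M$ bounded away from one. We need the intermediate case $\alpha\to0$, and we include a proof. It follows the standard scheme, with the fluctuation averaging argument of~\cite{ekyy}.

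For $z=E+\I\eta$ with $\eta>0$, let $R=(H-z)^{-1}$, where
\begin{align*}
 H&=\begin{pmatrix}0&X\\X^\top&0\end{pmatrix}, & g_1&=\frac1M\sum_{i\le N}R_{ii}, & g_2&=\frac1M\sum_{i>N}R_{ii}.
\end{align*}
The upper left block of $R$ is $z(W-z^2)^{-1}$, and $g_2=g_1-\alpha/z$. The deterministic counterparts $m_1=d\,z\,m(z^2)$ and $m_2=m_1-\alpha/z$ satisfy
\begin{align}\label{eq:sce}
 m_1&=-\frac d{z+m_2}, & m_2&=-\frac1{z+m_1}, & m_1^2+\Bigl(z-\frac\alpha z\Bigr)m_1+d&=0.
\end{align}
The function $m_2$ is the Stieltjes transform of a probability measure. This measure consists of an atom of mass $\alpha$ at zero and a density bounded by $1/\pi$ on $\{1-q\le|s|\le1+q\}$. Note also that $\im g_1\le\im g_2$ and $\im m_1\le\im m_2$.

\begin{proposition}\label{prop:ll}
Let $\alpha\to0$, and fix $\gamma>0$ and a sequence $1\le L_N\le N^{o(1)}$. Suppose that
\begin{align}\label{eq:domain}
 |E|&\le\tfrac12, & N^{-1+\gamma}&\le\eta\le10, & \dist\bigl(z,\{0,\pm(1-q)\}\bigr)&\ge\alpha/L_N.
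\end{align}
Then $m_1$, $m_2$ and all entries of $R$ are $\OO_\prec(1)$, and
\begin{align}
 g_1-m_1\prec\psi^2,\qquad \psi^2=\frac{\im m_2+(N\eta)^{-1/2}}{N\eta}.
\end{align}
\end{proposition}

\begin{proof}
Since $|\alpha/z|\le L_N$, it follows from~\eqref{eq:sce} that $|m_1|^{\pm1}$ and $|m_2|^{\pm1}$ are at most $N^{o(1)}$. The discriminant of the quadratic equation in~\eqref{eq:sce} is
\[
 z^{-2}\bigl(z^2-(1-q)^2\bigr)\bigl(z^2-(1+q)^2\bigr),
\]
so its two roots are at least $N^{-o(1)}$ apart.

For a set of indices $S$, let $R^{(S)}$ be the resolvent of $H$ with the rows and columns in $S$ removed. Let $\Ex_i$ be the expectation over the $i$-th row and column, and put $\mathbb F_i=1-\Ex_i$ and $\xi_i=\mathbb F_i(1/R_{ii})$. We write $g$ for $g_2$ if $i\le N$ and for $g_1$ if $i>N$. Schur's formula, the identity $R^{(i)}_{jj}=R_{jj}-R_{ji}R_{ij}/R_{ii}$, the Ward identity $\sum_j|R_{ij}|^2=\im R_{ii}/\eta$ and~\ref{HW} give
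\begin{align}\label{eq:schur}
 \frac1{R_{ii}}&=-z-g+\xi_i+\OO\biggl(\frac{\im R_{ii}}{N\eta|R_{ii}|}\biggr), & \xi_i&\prec\sqrt{\frac{\im g_2}{N\eta}}+\frac1{N\eta}.
\end{align}

\emph{The entries.} Let $\Upsilon$ be the maximum of $|R_{ii}-m_1/d|$ over $i\le N$ and of $|R_{ii}-m_2|$ over $i>N$. On the event $\Upsilon\le N^{-\gamma/4}$, the equations~\eqref{eq:schur} yield $R_{ii}=-(z+g)^{-1}+\OO_\prec((N\eta)^{-1/2})$. Summing over $i\le N$, we see that $g_1$ solves the quadratic equation up to the same error. The separation of the roots then implies $\Upsilon\prec(N\eta)^{-1/2}\le N^{-\gamma/2}$ on this event.

For $\eta=10$, the same conclusion holds without any assumption, because $|g_1|\le1/10$ and the second root has modulus at least $10d$. The domain~\eqref{eq:domain} contains the vertical segment from $z$ to $E+10\I$. Descending along it in steps of size $N^{-5}$, we obtain $\Upsilon\prec(N\eta)^{-1/2}$ throughout.

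In particular, $|R_{ii}|^{\pm1}\prec1$, $\im R_{ii}\prec N\eta\psi^2$ and $\xi_i\prec\psi$. For $i\ne j$, the identity $R_{ij}=-R_{ii}\sum_lH_{il}R^{(i)}_{lj}$ gives $|R_{ij}|^2\prec(\im R_{jj}+|R_{ij}|^2)/(N\eta)$, and hence $R_{ij}\prec\psi$. We note that $N^{-1/2}\lesssim\psi\prec N^{-\gamma/2}$.

\emph{The average.} Expanding~\eqref{eq:schur} to second order and using the separation of the roots again, we see that it remains to prove
\begin{align}\label{eq:FA}
 \frac1N\sum_{i\le N}\xi_i\prec\psi^2.
\end{align}
Let $S$ be a non-empty set of bounded size with $i\notin S$, and put $\mathbb F_S=\prod_{j\in S}\mathbb F_j$. Then
\[
 \mathbb F_S\frac1{R_{ii}}=\mathbb F_S\sum_{S'\subseteq S}\frac{(-1)^{|S'|}}{R^{(S')}_{ii}}.
\]
The number $1/R^{(S')}_{ii}$ is the $(i,i)$ entry of the inverse of the submatrix of $R$ indexed by $S'\cup\{i\}$. Expanding this inverse around the diagonal gives a sum over closed walks from $i$ within $S'\cup\{i\}$. In the alternating sum, only the walks that visit every point of $S$ survive, and they contain at least $|S|+1$ off-diagonal entries. All terms have polynomially bounded moments by Schur's formula, so partial expectations preserve the bounds. Thus $\mathbb F_S\xi_i\prec\psi^{|S|+1}$, and this also holds for empty $S$.

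Now expand the $2p$-th absolute moment of the left-hand side of~\eqref{eq:FA}. Consider a term in which exactly $l$ indices occur only once. For each such index $j$, insert $\Ex_j+\mathbb F_j$ in front of all factors other than its own. The expectation vanishes unless $\mathbb F_j$ is chosen at least once, so the term is $\OO_\prec(\psi^{2p+l})$. There are $\OO(N^{p+l/2})$ terms of this type. Since $N^{-1/2}\lesssim\psi$, the moment is $\OO_\prec(\psi^{4p})$, and~\eqref{eq:FA} follows from Markov's inequality.
\end{proof}

\begin{corollary}\label{cor:min}
Suppose that~\eqref{eq:range} holds. With overwhelming probability, $W$ is invertible and its eigenvalues are at least $(1-q)^2-1/(2n^2)$.
\end{corollary}

\begin{proof}
Invertibility follows from~\ref{RV} by letting $t\to0$. The second claim is trivial unless $1-q>1/(2n)$. In this case $a=M-N\ge N^c/2$, and by~\ref{RV} there is a fixed $t>0$ such that, with overwhelming probability, $X$ has no singular values below $t(1-q)$. It thus suffices to exclude singular values in the interval
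\[
 t(1-q)\le E\le1-q-\frac1{4n^2(1-q)}.
\]
For these $E$ and $\eta=a^{1/3}/N$, the conditions~\eqref{eq:domain} hold, and
\[
 \im m_2\lesssim\frac{\alpha\eta}{E^2}+\frac\eta{1-q-E}\prec\frac\eta\alpha\lesssim a^{-2/3}.
\]
Proposition~\ref{prop:ll} then gives $\im g_1\prec a^{-1/2}$. On the other hand, a singular value within distance $\eta$ of $E$ would imply $\im g_1\ge(4M\eta)^{-1}\gtrsim a^{-1/3}$. A union bound over a grid of mesh $\eta$ completes the proof.
\end{proof}

\beg{thebibliography}{XX}

\bibitem{bk01}
B.~Beckermann and A.~B.~J.~Kuijlaars, {\em Superlinear convergence of conjugate gradients}, SIAM J.\ Numer.\ Anal.\ {\bf 39} (2001), 300--329.

\bibitem{bekyy}
A.~Bloemendal, L.~Erd\H{o}s, A.~Knowles, H.-T.~Yau and J.~Yin, {\em Isotropic local laws for sample covariance and generalized Wigner matrices}, Electron.\ J.\ Probab.\ {\bf 19} (2014), no.~33.

\bibitem{bp}
S.~V.~Breimesser and D.~B.~Pearson, {\em Asymptotic value distribution for solutions of the Schr\"odinger equation}, Math.\ Phys.\ Anal.\ Geom.\ {\bf 3} (2000), 385--403.

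\bibitem{cek}
X.-K.~Chang, J.~Eckhardt and A.~Kostenko, {\em Infinite-peakon solutions of the Camassa--Holm equation}, arXiv:2509.23826.

\bibitem{de17}
P.~Deift, {\em Some open problems in random matrix theory and the theory of integrable systems.~II}, SIGMA {\bf 13} (2017), Paper No.~016.

\bibitem{dmot}
P.~Deift, G.~Menon, S.~Olver and T.~Trogdon, {\em Universality in numerical computations with random data}, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf 111} (2014), 14973--14978.

\bibitem{dmt}
P.~Deift, G.~Menon and T.~Trogdon, {\em On the condition number of the critically-scaled Laguerre unitary ensemble}, Discrete Contin.\ Dyn.\ Syst.\ {\bf 36} (2016), 4287--4347.

\bibitem{dt18}
P.~Deift and T.~Trogdon, {\em Universality for the Toda algorithm to compute the largest eigenvalue of a random matrix}, Comm.\ Pure Appl.\ Math.\ {\bf 71} (2018), 505--536.

\bibitem{dt21}
P.~Deift and T.~Trogdon, {\em The conjugate gradient algorithm on well-conditioned Wishart matrices is almost deterministic}, Quart.\ Appl.\ Math.\ {\bf 79} (2021), 125--161.

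\bibitem{dit}
X.~Ding and T.~Trogdon, {\em A Riemann--Hilbert approach to the perturbation theory for orthogonal polynomials: applications to numerical linear algebra and random matrix theory}, Int.\ Math.\ Res.\ Not.\ IMRN {\bf 2024}, 3975--4061.

\bibitem{ekyy}
L.~Erd\H{o}s, A.~Knowles, H.-T.~Yau and J.~Yin, {\em The local semicircle law for a general class of random matrices}, Electron.\ J.\ Probab.\ {\bf 18} (2013), no.~59.

\bibitem{gar}
J.~B.~Garnett, {\em Bounded Analytic Functions}, revised 1st edn., Springer, New York, 2007.

\bibitem{hs52}
M.~R.~Hestenes and E.~Stiefel, {\em Methods of conjugate gradients for solving linear systems}, J.\ Research Nat.\ Bur.\ Standards {\bf 49} (1952), 409--436.

\bibitem{dj}
P.~de Jong, {\em A central limit theorem for generalized quadratic forms}, Probab.\ Theory Related Fields {\bf 75} (1987), 261--277.

\bibitem{mt}
G.~Menon and T.~Trogdon, {\em Smoothed analysis for the conjugate gradient algorithm}, SIGMA {\bf 12} (2016), Paper No.~109.

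\bibitem{pt}
E.~Paquette and T.~Trogdon, {\em Universality for the conjugate gradient and MINRES algorithms on sample covariance matrices}, Comm.\ Pure Appl.\ Math.\ {\bf 76} (2023), 1085--1136.

\bibitem{rem}
C.~Remling, {\em The absolutely continuous spectrum of Jacobi matrices}, Ann.\ of Math.\ (2) {\bf 174} (2011), 125--171.

\bibitem{rv09}
M.~Rudelson and R.~Vershynin, {\em Smallest singular value of a random rectangular matrix}, Comm.\ Pure Appl.\ Math.\ {\bf 62} (2009), 1707--1739.

\bibitem{rv13}
M.~Rudelson and R.~Vershynin, {\em Hanson--Wright inequality and sub-gaussian concentration}, Electron.\ Commun.\ Probab.\ {\bf 18} (2013), no.~82.

\bibitem{sze}
G.~Szeg\H{o}, {\em Orthogonal Polynomials}, 4th edn., Amer.\ Math.\ Soc., Providence, RI, 1975.

\end{thebibliography}
\end{document}
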